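\documentclass[11pt,reqno]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\newcommand{\sB}{\mathcal B}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of quantitative periodic homogenization]
{A short proof of quantitative periodic homogenization for symmetric
stable-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Chen, Kumagai and Wang obtained convergence rates in $L^1$ for the
Dirichlet problem of symmetric $\alpha$-stable-like operators with smooth
periodic coefficients. We give a short, self-contained proof of their
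theorem that uses no correctors and no pointwise estimates. It applies to
measurable coefficients, bounded Lipschitz domains and right-hand sides in
$L^2$. The error in the energy norm is of order $\e^{\alpha/2}$,
$\e^{1/2}(1+|\log\e|)$ or $\e^{(2-\alpha)/2}$, according as $\alpha<1$,
$\alpha=1$ or $\alpha>1$. The error in $L^2$ is bounded by the square of
this rate.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

We study how fast the solutions of non-local Dirichlet problems with rapidly
oscillating periodic coefficients approach their limit. Fix $d\ge1$ and
$\alpha\in(0,2)$. Let $K$ be a measurable function on $\R^d\times\R^d$ that is
$\Z^d$-periodic in each of its two variables and satisfies
\begin{equation}\label{e:K}
K(x,y)=K(y,x),\qquad \Lambda^{-1}\le K(x,y)\le\Lambda
\end{equation}
for a constant $\Lambda\ge1$. Put $Q:=[0,1)^d$ and $J(z):=|z|^{-d-\alpha}$. For
$\e>0$, the stable-like operator
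\[
\sL_\e f(x)={\rm p.v.}\int_{\R^d}(f(y)-f(x))K(x/\e,y/\e)J(y-x)\,dy
\]
is understood through its Dirichlet form
\[
\sE^\e(u,v):=\frac12\iint_{\R^d\times\R^d}(u(x)-u(y))(v(x)-v(y))
K(x/\e,y/\e)J(y-x)\,dx\,dy .
\]
The domain of $\sE^\e$ is the Sobolev space $W^{\alpha/2,2}(\R^d)$, whose norm
we write as $\|\cdot\|_{\alpha/2,2}$. The homogenized operator $\bar\sL$ and
its form $\bar\sE$ are obtained on replacing $K$ by the constant
$\bar K:=\iint_{Q\times Q}K(x,y)\,dx\,dy$.

Let $D\subset\R^d$ be a bounded Lipschitz domain, and let $V$ be the closure of
$C_c^\infty(D)$ in $W^{\alpha/2,2}(\R^d)$. For $h\in L^2(D)$ we compare the
solutions of
\[
\begin{cases}\sL_\e u_\e=h&\text{in }D,\\ u_\e=0&\text{in }D^c,\end{cases}
\qquad\qquad
\begin{cases}\bar\sL\bar u=h&\text{in }D,\\ \bar u=0&\text{in }D^c.\end{cases}
\]
These are the unique $u_\e,\bar u\in V$ with
\begin{equation}\label{e:weak}
\sE^\e(u_\e,\varphi)=\bar\sE(\bar u,\varphi)=-\int_Dh\varphi\,dx
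\quad\text{for all }\varphi\in V.
\end{equation}
For $\e\in(0,1)$, set
\begin{equation}\label{e:rho}
\rho(\e):=\begin{cases}
\e^{\alpha/2},&\alpha\in(0,1),\\
\e^{1/2}(1+|\log\e|),&\alpha=1,\\
\e^{(2-\alpha)/2},&\alpha\in(1,2).
\end{cases}
\end{equation}

\begin{theorem}\label{T:1}
There is a constant $C_1=C_1(d,\alpha,\Lambda,D)$ such that, for all
$h\in L^2(D)$ and $\e\in(0,1)$,
\[
\|u_\e-\bar u\|_{L^1(D)}+\|u_\e-\bar u\|_{\alpha/2,2}
\le C_1\,\rho(\e)\,\|h\|_{L^2(D)}.
\]
\end{theorem}

This contains the main theorem of Chen, Chen, Kumagai and Wang
\cite[Theorem 1.1]{CCKW}. That theorem is the $L^1$ bound, with
$1+|\log\e|^2$ in place of $1+|\log\e|$ when $\alpha=1$. It assumes that $K$ is
$C^2$, that $D$ is $C^{1,1}$, and that $h$ lies in a weighted H\"older class of
functions continuous on $\bar D$, so that in particular $h\in L^2(D)$. The
solutions in \cite{CCKW} are those of \eqref{e:weak}. Indeed, $u_\e$ is
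constructed there from \eqref{e:weak}, and $\bar u$ is the weak solution of
\cite{RS}, taken among the functions in $W^{\alpha/2,2}(\R^d)$ that vanish
outside $D$. For Lipschitz $D$ these functions form exactly the space $V$
\cite[Theorem 3.29]{Mc}.

A duality argument of a few lines squares the rate.

\begin{theorem}\label{T:2}
There is a constant $C_2=C_2(d,\alpha,\Lambda,D)$ such that, for all
$h\in L^2(D)$ and $\e\in(0,1)$,
\[
\|u_\e-\bar u\|_{L^2(D)}\le C_2\,\rho(\e)^2\,\|h\|_{L^2(D)}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{CCKW}, where the same rate is proved under the
additional hypothesis $\bar u\in C_c^2(D)$.

For convergence rates in the periodic homogenization of differential
operators, see the monograph \cite{Sh}. For the operators considered here, the
limit $\bar\sL$ was identified by Kassmann, Piatnitski and Zhizhina
\cite{KPZ}. The rates in \cite{CCKW} come from a two-scale expansion. Its
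correctors are controlled by heat kernel estimates, its boundary layer is
controlled by weighted bounds on four derivatives of $\bar u$, and the three
ranges of $\alpha$ are treated separately. On the whole space, Piatnitski,
Sloushch, Suslina and Zhizhina \cite{PSSZ} proved the rate $\rho(\e)^2$ for the
resolvents in operator norm, for measurable $K$, by Floquet--Bloch theory.
Higher order approximations on $\R^d$ are given in \cite{PSSZ2,CCKW2}.

The closest earlier work in bounded domains is that of Kim, Nowak and Weidner
\cite{KNW}. For H\"older continuous $K$, a $C^{1,\theta}$ domain and
$h\in C^{1,\theta}(\bar D)$, they prove the $L^2$ rate of Theorem \ref{T:2},
with the better logarithmic exponent $3/2$ when $\alpha=1$. They also allow
non-zero exterior data, which we do not treat. Their proof combines correctors,
large-scale regularity obtained by compactness, and uniform bounds for Green
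functions and Poisson kernels. They announce a further paper that removes the
regularity of $K$ by a method without correctors. We have not seen it, and we
claim no priority for these two features.

We add three comments on the proof and its sources.

\begin{itemize}
\item[(1)] The main step, Lemma \ref{L:av}, compares the two Dirichlet forms
directly:
\[
|\sE^\e(u,u)-\bar\sE(u,u)|\le C\int_{\R^d}|\xi|^\alpha
(1\wedge\e|\xi|)^{\alpha\wedge(2-\alpha)}|\wh u(\xi)|^2\,d\xi .
\]
The inequality involves neither an equation nor a domain, and one argument
proves it for all $\alpha$. It has no analogue for second order operators,
whose effective coefficient is in general not the mean. Averaging $K$ away from
the diagonal already underlies the qualitative result of \cite{KPZ}, and cell
averages are a standard tool for error estimates \cite{Gr,ZP}.

\item[(2)] The boundary enters only when the right-hand side above is estimated
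for $u=\bar u$. This is done in Lemma \ref{L:reg} by localized translations.
That method is due to Savar\'e \cite{Sa} and was adapted to the fractional
Laplacian by Borthagaray and Nochetto \cite{BN}. We prove the version that we
need in full. A reader who grants the bounds on $\bar u$ and $\nabla\bar u$
used in \cite{CCKW} can skip this lemma and still obtain
\cite[Theorem 1.1]{CCKW}; see Remark \ref{R}.

\item[(3)] The passage from Theorem \ref{T:1} to Theorem \ref{T:2} is the
Aubin--Nitsche duality argument, used in the homogenization of differential
operators in \cite{Gr,Su}.
\end{itemize}

Section \ref{S:2} contains the two lemmas, and Section \ref{S:3} deduces the
theorems from them. The proofs use none of the results cited above.

\section{Preliminaries}\label{S:2}

\subsection{Notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\R^d)$, and extend functions on $D$ by zero. Functions are
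real-valued, $\wh u$ is the unitary Fourier transform of $u$, and
$\Delta_zu:=u(\cdot+z)-u$. Positive constants $c,C$ may change from line to
line and depend only on $d,\alpha,\Lambda$ and $D$. Put
$\gamma:=\alpha\wedge(2-\alpha)\in(0,1]$, and define the Hilbertian norms
\[
[u]^2:=\int|\xi|^\alpha|\wh u|^2\,d\xi,\qquad
N_\e(u)^2:=\int|\xi|^\alpha(1\wedge\e|\xi|)^\gamma|\wh u|^2\,d\xi
\]
on $W^{\alpha/2,2}(\R^d)$. Clearly $N_\e(u)\le[u]$. By Plancherel's theorem,
\begin{equation}\label{e:Pl}
\|\Delta_zu\|^2=2\int(1-\cos z\cdot\xi)|\wh u|^2\,d\xi
\le4\int(1\wedge|z|^2|\xi|^2)|\wh u|^2\,d\xi .
\end{equation}
Hence $\bar\sE(u,u)=c_{d,\alpha}\bar K[u]^2$, and
$c[u]^2\le\sE^\e(u,u)\le C[u]^2$ by \eqref{e:K}. Keeping only the pairs
$(x,y)\in D\times D^c$ in $\bar\sE(u,u)$ and using that $D$ is bounded, we get
\begin{equation}\label{e:Poin}
\|u\|\le C[u]\quad\text{for }u\in V.
\end{equation}
In particular, the Riesz representation theorem gives existence and uniqueness
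in \eqref{e:weak}.

\subsection{An averaging estimate for the Dirichlet form}
Let $\sB_\e:=\sE^\e-\bar\sE$.

\begin{lemma}\label{L:av}
For all $\e>0$ and $u,v\in W^{\alpha/2,2}(\R^d)$,
\[
|\sB_\e(u,v)|\le CN_\e(u)N_\e(v).
\]
\end{lemma}

\begin{proof}
By polarization we may take $v=u$. Both $\sB_\e(u,u)$ and $N_\e(u)^2$ equal
$\e^{d-\alpha}$ times the corresponding quantity for $\e=1$ and the function
$u(\e\,\cdot)$, so we may also take $\e=1$. Write $N:=N_1(u)$. Since
$\alpha+\gamma=2\wedge2\alpha$,
\begin{equation}\label{e:w}
\int(|\xi|^2\wedge|\xi|^\alpha)|\wh u|^2\,d\xi\le N^2,\qquad
\int(1\wedge|\xi|)^{2\alpha}|\wh u|^2\,d\xi\le N^2 .
\end{equation}
The first inequality and \eqref{e:Pl} give
\begin{equation}\label{e:tr}
\|\Delta_zu\|\le C(1+|z|)N\quad\text{for }z\in\R^d.
\end{equation}
The function $k:=K-\bar K$ is bounded by $\Lambda$, has mean zero and is
symmetric. The last two properties yield
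\begin{equation}\label{e:mom}
\iint_{Q\times Q}k(a,b)\,da\,db=0,\qquad
\iint_{Q\times Q}k(a,b)(b-a)\,da\,db=0 .
\end{equation}

{\bf Step 1: linearizing the kernel on each pair of cells.}
For $x=m+a$ and $y=m+n+b$, with $m,n\in\Z^d$ and $a,b\in Q$, define
\[
j(x,y):=J(n)+\nabla J(n)\cdot(b-a)\ \text{ if }n\ne0,\qquad
j(x,y):=0\ \text{ if }n=0 .
\]
Then $j$ is symmetric because $J$ is even. With $z=y-x$ we have
\[
|j(x,y)|\le C(1+|z|)^{-d-\alpha},\qquad
|J(z)-j(x,y)|\le C(1\wedge|z|^{-2})J(z).
\]
The second bound follows from Taylor's formula if $|z|\ge3\sqrt d$, and from the
first bound otherwise. By the first bound,
\[
Tf(x):=\int k(x,y)j(x,y)(f(x)-f(y))\,dy
\]
defines a symmetric operator on $L^2(\R^d)$ of norm at most $C$, and
\[
\langle Tf,f\rangle=\frac12\iint k(x,y)j(x,y)(f(x)-f(y))^2\,dx\,dy .
\]
Scaling shows that $\int(1\wedge|z|^2|\xi|^2)J(z)\,dz=C|\xi|^\alpha$, and
$\int(|z|^2\wedge1)J(z)\,dz$ is finite. So the second bound, \eqref{e:Pl} and
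\eqref{e:w} give
\begin{equation}\label{e:s1}
\begin{split}
|\sB_1(u,u)-\langle Tu,u\rangle|
&\le C\int\|\Delta_zu\|^2(1\wedge|z|^{-2})J(z)\,dz\\
&\le C\int(|\xi|^\alpha\wedge|\xi|^2)|\wh u|^2\,d\xi\le CN^2 .
\end{split}
\end{equation}

{\bf Step 2: cell averages.}
Let $P$ be the orthogonal projection of $L^2(\R^d)$ onto the functions that are
constant on every cell $m+Q$, $m\in\Z^d$. Put $p:=Pu$ and $q:=u-p$. By Jensen's
inequality on each cell and \eqref{e:tr},
\[
\|q\|^2\le\int_{\{|z|\le\sqrt d\}}\|\Delta_zu\|^2\,dz\le CN^2 .
\]
On a product of two cells, $p(x)-p(y)$ is constant, while $kj$ has integral
zero by periodicity and \eqref{e:mom}. Thus $\langle Tp,p\rangle=0$, and
\begin{equation}\label{e:s2}
|\langle Tu,u\rangle|=|2\langle Tp,q\rangle+\langle Tq,q\rangle|
\le CN\|Tp\|+CN^2 .
\end{equation}

{\bf Step 3: the bound for $Tp$.}
For $x=m+a$, with sums taken over $n\in\Z^d\setminus\{0\}$,
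\[
-Tp(x)=\Big(\int_Qk(a,b)\,db\Big)\sum_nJ(n)\Delta_np(x)
+\Big(\int_Qk(a,b)(b-a)\,db\Big)\cdot\sum_n\nabla J(n)\Delta_np(x).
\]
The two integrals are bounded, and $\Delta_np=P\Delta_nu$. Hence
\[
\|Tp\|\le C\Big\|\sum_nJ(n)\Delta_nu\Big\|
+C\sum_n|n|^{-d-\alpha-1}\|\Delta_nu\| .
\]
The last sum is at most $CN$ by \eqref{e:tr}. Since $J$ is even, the operator
$-\sum_nJ(n)\Delta_n$ is the Fourier multiplier with symbol
\[
0\le\sum_nJ(n)(1-\cos n\cdot\xi)
\le2\sum_n|n|^{-d-\alpha}(1\wedge|n|^2|\xi|^2)\le C(1\wedge|\xi|)^\alpha .
\]
The second inequality in \eqref{e:w} now shows that $\|Tp\|\le CN$. Together
with \eqref{e:s1} and \eqref{e:s2}, this gives $|\sB_1(u,u)|\le CN^2$.
\end{proof}

\subsection{Regularity for the homogenized equation}

\begin{lemma}\label{L:reg}
Let $g\in L^2(D)$, and let $v\in V$ satisfy
$\bar\sE(v,\varphi)=\langle g,\varphi\rangle$ for all $\varphi\in V$. Then
\[
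N_\e(v)\le C\rho(\e)\|g\|\quad\text{for all }\e\in(0,1).
\]
\end{lemma}

\begin{proof}
Taking $\varphi=v$ and using \eqref{e:Poin}, we get $\|v\|+[v]\le C\|g\|$.

{\bf Step 1: localization.}
Near each boundary point, $D$ is the region above a Lipschitz graph. So there
are $r\in(0,1)$ and finitely many functions $\eta\in C_c^\infty(\R^d)$, with
sum $1$ on $\bar D$, each of which comes with linearly independent unit vectors
$e_1,\dots,e_d$ such that
\[
(D\cap\operatorname{supp}\eta)+te_i\subset D
\quad\text{for }0<t\le r,\ 1\le i\le d.
\]
It suffices to bound $N_\e(f)$ for $f:=\eta v$ with one such $\eta$. We may
assume that $\e\le r/2$, because otherwise $N_\e(v)\le[v]$ proves the lemma.
The functions $f$ and $f(\cdot-te_i)$, $0<t\le r$, belong to $V$. This is clear
when $v\in C_c^\infty(D)$, and follows in general by density.

We claim that
\begin{equation}\label{e:loc}
\bar\sE(f,\varphi)=\langle G,\varphi\rangle\ \text{ for all }\varphi\in V,
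\quad\text{where }G\in L^2(\R^d)\text{ and }\|G\|\le C\|g\|.
\end{equation}
Indeed, expanding the products and then using the symmetry in $x$ and $y$,
\begin{align*}
\bar\sE(\eta v,\varphi)-\bar\sE(v,\eta\varphi)
&=\frac{\bar K}2\iint(\eta(x)-\eta(y))
\big(v(y)\varphi(x)-v(x)\varphi(y)\big)J(y-x)\,dx\,dy\\
&=\lim_{\kappa\downarrow0}\bar K\iint_{\{|x-y|>\kappa\}}
(\eta(x)-\eta(y))v(y)\varphi(x)J(y-x)\,dx\,dy\\
&=-\langle v\bar\sL\eta+\Gamma,\varphi\rangle ,
\end{align*}
where $\Gamma(x):=\bar K\int(\eta(x)-\eta(y))(v(x)-v(y))J(y-x)\,dy$. In the last
line we wrote $v(y)=v(x)-(v(x)-v(y))$ and used dominated convergence. This is
justified because the truncated integrals defining $\bar\sL\eta$ are uniformly
bounded, and because $\sup_x\int(\eta(x)-\eta(y))^2J(y-x)\,dy\le C$. By the
Cauchy--Schwarz inequality, the latter bound also gives $\|\Gamma\|\le C[v]$.
Since $\bar\sE(v,\eta\varphi)=\langle\eta g,\varphi\rangle$, the claim holds
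with $G:=\eta g-v\bar\sL\eta-\Gamma$.

{\bf Step 2: testing with translates.}
Take $\varphi=f-f(\cdot-te_i)$ in \eqref{e:loc}. As $|\wh f|$ is even,
Plancherel's theorem gives
\begin{equation}\label{e:test}
\int|\xi|^\alpha\big(1-\cos(te_i\cdot\xi)\big)|\wh f|^2\,d\xi
\le C\int(1\wedge t|\xi|)\,|\wh G|\,|\wh f|\,d\xi,\qquad0<t\le r.
\end{equation}
We shall integrate this against $\mu(dt):=\e^\gamma t^{-1-\gamma}dt$ on
$(\e,r)$. Write $\rho(\e)=\e^{\gamma/2}\ell$, so that $\ell=1$ if $\gamma<1$
and $\ell=1+|\log\e|$ if $\gamma=1$. Then
\begin{align}
\int_\e^r(1\wedge t|\xi|)\,\mu(dt)&\le C\ell\,(1\wedge\e|\xi|)^\gamma
&&\text{for all }\xi,\label{e:up}\\
\sum_{i=1}^d\int_\e^r\big(1-\cos(te_i\cdot\xi)\big)\,\mu(dt)
&\ge c\,(1\wedge\e|\xi|)^\gamma&&\text{for }|\xi|\ge2/r.\label{e:low}
\end{align}
To see \eqref{e:up}, note first that $\mu$ has mass at most $1/\gamma$. The
integral is also at most $C(\e|\xi|)^\gamma$ if $\gamma<1$, by extending it to
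$(0,\infty)$ and scaling, and at most $\e|\xi|\,|\log\e|$ if $\gamma=1$. For
\eqref{e:low}, choose $i$ with $|e_i\cdot\xi|\ge c|\xi|$ and put
$\tau:=\e\vee|\xi|^{-1}$. Then $(\tau,2\tau)\subset(\e,r)$ and
$\tau|e_i\cdot\xi|\ge c$. So the mean of $1-\cos(te_i\cdot\xi)$ over
$t\in(\tau,2\tau)$ is bounded below by a positive constant, and this interval
contributes at least $c(\e/\tau)^\gamma=c(1\wedge\e|\xi|)^\gamma$.

Let $A^2:=N_\e(f)^2+\e^\gamma\|f\|^2$, which is finite. The frequencies
$|\xi|<2/r$ contribute at most $C\e^\gamma\|f\|^2$ to $N_\e(f)^2$. Therefore,
integrating \eqref{e:test} against $\mu$, summing over $i$, and using
\eqref{e:up} and \eqref{e:low}, we obtain
\[
A^2\le C\e^\gamma\|f\|^2
+C\ell\,\|G\|\Big(\int(1\wedge\e|\xi|)^{2\gamma}|\wh f|^2\,d\xi\Big)^{1/2}.
\]
Since $\gamma\le\alpha$, we have
$(1\wedge\e|\xi|)^{2\gamma}\le\e^\gamma|\xi|^\alpha(1\wedge\e|\xi|)^\gamma$ for
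$|\xi|\ge1$, while $(1\wedge\e|\xi|)^{2\gamma}\le\e^{2\gamma}$ for $|\xi|\le1$.
So the last integral is at most $\e^\gamma A^2$, and
\[
A^2\le C\rho(\e)^2\|g\|^2+C\rho(\e)\|g\|\,A .
\]
It follows that $N_\e(f)\le A\le C\rho(\e)\|g\|$.
\end{proof}

\section{Quantitative homogenization}\label{S:3}

Put $w:=u_\e-\bar u\in V$.

\begin{proof}[Proof of Theorem \ref{T:1}]
By \eqref{e:weak}, Lemma \ref{L:av} and the inequality $N_\e(w)\le[w]$,
\[
c[w]^2\le\sE^\e(w,w)=\bar\sE(\bar u,w)-\sE^\e(\bar u,w)=-\sB_\e(\bar u,w)
\le CN_\e(\bar u)[w].
\]
Hence
\begin{equation}\label{e:en}
[w]\le CN_\e(\bar u).
\end{equation}
Lemma \ref{L:reg} with $g=-h$ gives $N_\e(\bar u)\le C\rho(\e)\|h\|$. Finally,
$\|w\|_{L^1(D)}+\|w\|_{\alpha/2,2}\le C[w]$ by \eqref{e:Poin} and the
Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Let $v\in V$ solve $\bar\sE(v,\varphi)=\langle w,\varphi\rangle$ for all
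$\varphi\in V$. By \eqref{e:weak} and Lemma \ref{L:av},
\[
\|w\|^2=\bar\sE(u_\e,v)-\bar\sE(\bar u,v)=-\sB_\e(u_\e,v)
\le CN_\e(u_\e)N_\e(v).
\]
Here $N_\e(u_\e)\le N_\e(\bar u)+[w]\le CN_\e(\bar u)$ by \eqref{e:en}, and
$N_\e(v)\le C\rho(\e)\|w\|$ by Lemma \ref{L:reg}. Thus
\begin{equation}\label{e:L2}
\|w\|\le C\rho(\e)N_\e(\bar u).
\end{equation}
One more application of Lemma \ref{L:reg}, to $\bar u$, completes the proof.
\end{proof}

\begin{remark}\label{R}
The proofs of \eqref{e:en} and \eqref{e:L2} use only that $u_\e,\bar u\in V$ and
that $\sE^\e(u_\e,\cdot)=\bar\sE(\bar u,\cdot)$ on $V$. So any other bound for
$N_\e(\bar u)$ can be inserted. Write $\delta(x):={\rm dist}(x,\partial D)$, and
suppose that $\bar u\in C^1(D)$ with
\[
|\bar u|\le M\delta^{\alpha/2},\qquad|\nabla\bar u|\le M\delta^{\alpha/2-1}
\quad\text{in }D.
\]
These are the first two of the weighted bounds that \cite{CCKW} takes from
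\cite{RS}. The set $\{\delta\le t\}$ has measure at most $Ct$ for $t\le2$.
Splitting $\R^d$ according to whether $\delta\le2|z|$, we find for $|z|\le1$
that
\[
\|\Delta_z\bar u\|^2\le CM^2\Big(|z|^{1+\alpha}
+|z|^2\int_{D\cap\{\delta>2|z|\}}\delta^{\alpha-2}\,dx\Big)
\le CM^2\begin{cases}|z|^{1+\alpha},&\alpha<1,\\
|z|^2(1+|\log|z||),&\alpha=1,\\ |z|^2,&\alpha>1.\end{cases}
\]
If $\alpha<1$, then \eqref{e:Pl} and $\|\bar u\|\le CM$ give
\[
N_\e(\bar u)^2\le\e^\alpha\int|\xi|^{2\alpha}|\wh{\bar u}|^2\,d\xi
=C\e^\alpha\int\|\Delta_z\bar u\|^2|z|^{-d-2\alpha}\,dz\le CM^2\e^\alpha .
\]
If $\alpha\ge1$, restricting to $|z|<\e\wedge|\xi|^{-1}$ shows that
$\int_{\{|z|<\e\}}(1-\cos z\cdot\xi)J(z)\,dz\ge
c|\xi|^\alpha(1\wedge\e|\xi|)^{2-\alpha}$. Hence
\[
N_\e(\bar u)^2\le C\int_{\{|z|<\e\}}\|\Delta_z\bar u\|^2J(z)\,dz
\le CM^2\begin{cases}\e(1+|\log\e|),&\alpha=1,\\
\e^{2-\alpha},&\alpha>1.\end{cases}
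\]
With \eqref{e:en}, this derives \cite[Theorem 1.1]{CCKW} from Lemma \ref{L:av}
alone, with a constant that depends on $h$ only through $M$. For such $\bar u$
and $\alpha=1$, \eqref{e:L2} also gives the $L^2$ rate
$\e(1+|\log\e|)^{3/2}$ of \cite{KNW}.
\end{remark}

\end{document}
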